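\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{A short proof that 4-regular 4-connected graphs have good acyclic orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An acyclic orientation of a graph is {\bf good} if it contains an out-branching and an in-branching with no common arc. Bang-Jensen and Kriesell proved that every 4-regular 4-connected graph has a good orientation, and that the two roots may be any two distinct vertices. We give a self-contained proof of about one page: orient the graph along an Euler tour and order the vertices by a greedy rule. The same rule gives short proofs of the results on generic circuits and normal quartics on which the original proof was built. We also answer two questions of Bang-Jensen and Kriesell.

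\medskip
\noindent{\bf Keywords:} acyclic orientation, out-branching, in-branching, Eulerian orientation, directed $st$-numbering, 2T-graph, generic circuit, quartic.
\end{abstract}

\section{Introduction}

An {\bf out-branching} of a digraph is a spanning tree whose arcs all point away from one vertex, the {\bf root}. In an {\bf in-branching} they all point towards the root. An orientation of a graph is {\bf good} if it is acyclic and contains an out-branching and an in-branching with no common arc. These two branchings together form a {\bf 2T-graph}, that is, a graph with at least two vertices which is the union of two edge-disjoint spanning trees. A 2T-graph none of whose proper subgraphs is a 2T-graph is a {\bf generic circuit}.

Bang-Jensen, Bessy, Huang and Kriesell \cite{BBHK} showed that generic circuits have good orientations with prescribed roots. Their proof is an induction using a reduction theorem of Berg and Jord\'an \cite{BergJordan}. Bang-Jensen and Kriesell \cite{BK} extended this, by two composition lemmas and a coarsening process on vertex partitions, to a class of 2T-graphs called normal quartics. With a further induction and the tree packing theorem of Tutte and Nash-Williams they reached their main result: every 4-regular 4-connected graph has a good orientation with any two distinct vertices as the roots (Theorem~\ref{thm:main} below). We know of no other proof in the literature.

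The proof given here uses none of these tools. The idea is to decide first which vertex is to use which edges, by means of an auxiliary orientation that need not be acyclic. If the vertices can be ordered so that each non-root has both a smaller and a larger in-neighbour, then each non-root supplies one of its entering arcs to each of the two trees. The trees are automatically edge-disjoint, since an arc has only one head. In a 4-regular 4-connected graph any Eulerian orientation will serve.

Both ingredients have a history. Orders of this kind are the directed $st$-numberings of Plehn \cite{Plehn} and of Cheriyan and Reif \cite{CR}, who used them to reprove a theorem of Whitty \cite{Whitty} on independent branchings; see Georgiadis and Tarjan \cite{GT} for an account. The property of Eulerian orientations that we need follows, for graphs on at least seven vertices, from the case $k=2$ of a theorem of Levit, Chandran and Cheriyan \cite[Theorem 2]{LCC}. Our contribution is the observation that good orientations reduce to these two facts. Each takes only a few lines, and we prove both.

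The whole proof of the main theorem consists of Sections~\ref{sec:robust} and~\ref{sec:main}. Section~\ref{sec:quartics} treats generic circuits and quartics by the same method, and Section~\ref{sec:remarks} concerns the questions left open in \cite{BK}.

\section{Notation and Preliminaries}

Graphs are finite and have no loops; parallel edges are allowed. Paths in digraphs are directed. An {\bf in-neighbour} of a vertex set $X$ in a digraph is a vertex outside $X$ from which some arc goes to $X$.

Let $s\neq t$ be vertices of a graph $G$. Following \cite{BK}, an {\bf $(s,t)$-triple} $(\leq,I,O)$ of $G$ consists of a total order $\leq$ of $V(G)$ and edge-disjoint spanning trees $I$ and $O$ such that each $v\neq s$ is joined in $O$ to a smaller vertex and each $v\neq t$ is joined in $I$ to a larger vertex. Directing all edges of $G$ upwards in $\leq$ then gives a good orientation, in which $O$ is an out-branching with root $s$ and $I$ is an in-branching with root $t$.

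\section{Robust orientations}\label{sec:robust}

\begin{definition}
Let $s\neq t$ be vertices of a digraph $D=(V,A)$. We call $D$ {\bf $(s,t)$-robust} if every non-empty set $X\subseteq V\setminus\{s,t\}$ has at least two in-neighbours.
\end{definition}

The first lemma is the existence theorem for directed $st$-numberings. Its proof uses the familiar device of removing one vertex at a time while keeping the others reachable.

\begin{lemma}[\cite{CR,Plehn}]\label{lem:order}
The vertices of an $(s,t)$-robust digraph $D=(V,A)$ can be ordered, with $s$ first and $t$ last, so that every other vertex has a smaller and a larger in-neighbour.
\end{lemma}

\begin{proof}
We build the order from its smallest element upwards. The set $S$ of vertices placed so far will contain $s$, avoid $t$, and satisfy
\begin{equation}\label{eq:inv}
\text{every vertex of $D-S$ can be reached from $t$ in $D-S$.}
\end{equation}
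This holds for $S=\{s\}$, because the set of vertices of $D-s$ that cannot be reached has no in-neighbour other than $s$, and so is empty.

Suppose that $W=V\setminus(S\cup\{t\})$ is not empty. Then $W$ has an in-neighbour other than $t$, so some vertex of $W$ has an in-neighbour in $S$. {\em Among all such vertices choose $v$ farthest from $t$ in $D-S$, and place it next.} It has an in-neighbour in $S$, which is smaller. By (\ref{eq:inv}) it also has one outside $S$, which will be larger.

To see that (\ref{eq:inv}) is preserved, let $X$ be the set of vertices of $D-S-v$ that cannot be reached from $t$ in $D-S-v$. Every path in $D-S$ from $t$ to $X$ passes through $v$. Thus the vertices of $X$ are farther from $t$ than $v$ is, and by the choice of $v$ none of them has an in-neighbour in $S$. Hence $X$ has no in-neighbour other than $v$, and so $X$ is empty.

When only $t$ remains, we place it last.
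\end{proof}

\begin{lemma}\label{lem:triple}
If a graph $G$ has an $(s,t)$-robust orientation in which $s$ and $t$ have positive in-degree, then $G$ has an $(s,t)$-triple.
\end{lemma}

\begin{proof}
Take the order $\leq$ of Lemma~\ref{lem:order}. For each $v\neq s$ put into $O$ one edge directed to $v$ from a smaller vertex, and for each $v\neq t$ put into $I$ one edge directed to $v$ from a larger vertex. (For $v\in\{s,t\}$ any edge directed to $v$ will do.) Each of $O$ and $I$ has $|V(G)|-1$ edges and connects all vertices to $s$ or to $t$, respectively, so both are spanning trees. They share no edge, since the edges of $O$ point upwards and those of $I$ point downwards.
\end{proof}

\section{4-regular 4-connected graphs are good}\label{sec:main}

\begin{theorem}[\cite{BK}]\label{thm:main}
A $4$-regular $4$-connected graph $G$ has an $(s,t)$-triple for any two distinct vertices $s$ and $t$.
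\end{theorem}

\begin{proof}
Orient $G$ along an Euler tour. Then all in-degrees and out-degrees are $2$, and every vertex set is left by as many arcs as enter it. By Lemma~\ref{lem:triple} it suffices to show that this orientation is $(s,t)$-robust.

If it is not, there are a non-empty set $X\subseteq V(G)\setminus\{s,t\}$ and a vertex $x\notin X$ such that all arcs entering $X$ start at $x$. So at most two arcs enter $X$, and therefore at most two arcs leave $X$. In $G-x$ only the latter can join $X$ to the remaining vertices, which include $s$ or $t$. Thus $G-x$ has an edge cut of size at most two. This is impossible, as $G-x$ is $3$-connected and hence $3$-edge-connected.
\end{proof}

The proof finds the triple in time $O(|V(G)|^2)$, using one Euler tour and one breadth-first search per vertex.

\section{Generic circuits and quartics}\label{sec:quartics}

We now recover the intermediate results of \cite{BK}, although Theorem~\ref{thm:main} no longer depends on them. A tree has at most $|X|-1$ edges inside a non-empty vertex set $X$, with equality exactly when these edges form a tree on $X$. Hence in a 2T-graph $G$ we have
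\begin{equation}\label{eq:sparse}
|E(G[X])|\leq 2|X|-2,
\end{equation}
and for $|X|\geq 2$ equality holds if and only if $G[X]$ is a 2T-graph. In particular, 2T-subgraphs of $G$ are induced. The count in the next proof is of the same kind as the one used by Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} for orientations of minimally rigid graphs.

\begin{theorem}\label{thm:2T}
Let $s\neq t$ be vertices of a 2T-graph $G$. Suppose that for every proper 2T-subgraph $H$ and every $x\in V(H)$, at most one edge at $x$ lies outside $H$, and none does if $x\in\{s,t\}$. Then $G$ has an $(s,t)$-triple.
\end{theorem}

\begin{proof}
Direct one of the two trees of $G$ away from $s$ and the other away from $t$. Then $s$ and $t$ have in-degree $1$ and all other vertices have in-degree $2$. Suppose that this orientation is not $(s,t)$-robust. Take a non-empty $X\subseteq V(G)\setminus\{s,t\}$ and $x\notin X$ such that all arcs entering $X$ start at $x$, and let $H=G[X\cup\{x\}]$. The $2|X|=2|V(H)|-2$ arcs with head in $X$ all lie in $H$. By (\ref{eq:sparse}), $H$ is a 2T-graph and has no further edges, so every arc with head $x$ lies outside $H$. As $H$ misses $s$ or $t$, this contradicts the hypothesis. Now apply Lemma~\ref{lem:triple}.
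\end{proof}

For a generic circuit the hypothesis is vacuous, which gives the following.

\begin{corollary}[\cite{BBHK}]
A generic circuit has an $(s,t)$-triple for any two distinct vertices $s$ and $t$.
\end{corollary}

The remaining terms come from \cite{BK}. A {\bf quartic} is a simple 2T-graph with all degrees in $\{3,4\}$. Its degree sum shows that exactly four vertices have degree $3$; these are its {\bf transits}. It is {\bf excellent} if it has an $(s,t)$-triple for all distinct transits $s,t$. A {\bf subquartic} is a subgraph which is a quartic, and its {\bf edge neighbourhood} is the set of edges with exactly one end in it. A quartic is {\bf normal} if all its proper subquartics have matchings of size $3$ or $4$ as edge neighbourhoods.

\begin{lemma}\label{lem:mindeg}
If all proper subquartics of a quartic $G$ have matchings as edge neighbourhoods, then every 2T-subgraph of $G$ is a quartic.
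\end{lemma}

\begin{proof}
Let $H$ be a smallest counterexample. It has a vertex $v$ of degree less than $3$, which must be a leaf of both trees of $H$. The two neighbours of $v$ in $H$ are distinct, so $H-v$ is a 2T-graph, and by minimality it is a quartic. But its edge neighbourhood contains two edges at $v$.
\end{proof}

\begin{theorem}[\cite{BK}]\label{thm:quartic}
If all proper subquartics of a quartic $G$ have matchings as edge neighbourhoods, then $G$ is excellent. In particular, normal quartics are excellent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mindeg}, a vertex of a 2T-subgraph $H$ has at least three of its edges in $H$. So at most one of its edges lies outside $H$, and none does if it is a transit of $G$. Theorem~\ref{thm:2T} applies.
\end{proof}

The two trees of a 2T-graph can be found in polynomial time (see \cite{Recski}), and hence so can the triple. The other algorithmic result of \cite{BK}, that normality can be decided in polynomial time, follows from the next proposition. For a quartic $G$, let $G^+$ be the simple $4$-regular graph obtained by joining a new vertex $r$ to the four transits.

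\begin{proposition}
A quartic $G$ is normal if and only if $G^+-x$ is $3$-edge-connected for every vertex $x$ of $G^+$.
\end{proposition}

\begin{proof}
Let $d(X)$ be the number of edges of $G^+$ with exactly one end in $X$. For non-empty $X\subseteq V(G)$ we have $d(X)=4|X|-2|E(G[X])|\geq 4$, with equality exactly when equality holds in (\ref{eq:sparse}). In particular, $G^+$ is $4$-edge-connected.

Suppose that every $G^+-x$ is $3$-edge-connected, and let $X$ be the vertex set of a proper subquartic. Then $d(X)=4$. No two of these four edges share an end in $X$, since $G[X]$ has minimum degree $3$. No two share an end $x\notin X$, since $G^+-x$ would then have an edge cut of size at most two. So they form a matching, and at most one of them ends at $r$. Hence $G$ is normal.

Conversely, let $G$ be normal, and suppose that $V(G^+-x)$ splits into non-empty sets $X$ and $Z$ joined by at most two edges. We may assume that $r\notin X$. Then $8\leq d(X)+d(Z)\leq 2\cdot 2+4$, so $d(X)=4$, with two edges going to $Z$ and two to $x$. Thus $|X|\geq 2$, and $G[X]$ is a proper 2T-subgraph of $G$. By Lemma~\ref{lem:mindeg} it is a quartic. Its edge neighbourhood in $G$ has size two if $x=r$ and is not a matching if $x\neq r$, a contradiction.
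\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

Bang-Jensen and Kriesell \cite{BK} asked whether some fixed connectivity forces an $(s,t)$-triple for at least one pair $s,t$. Lemma~\ref{lem:triple} reduces this to the following theorem, which was not used above.

\begin{theorem}[Thomassen \cite{Thomassen}]\label{thm:thomassen}
Every $4$-connected graph has an orientation $D$ such that $D-x$ is strongly connected for every vertex $x$.
\end{theorem}

\begin{corollary}\label{cor:4conn}
A $4$-connected graph has an $(s,t)$-triple for any two distinct vertices $s$ and $t$.
\end{corollary}

\begin{proof}
All in-degrees of the orientation $D$ in Theorem~\ref{thm:thomassen} are positive. If a non-empty set $X$ avoiding $s$ and $t$ had no in-neighbour other than a vertex $x\notin X$, then $D-x$ would have no path to $X$ from a vertex of $\{s,t\}\setminus\{x\}$. So $D$ is $(s,t)$-robust and Lemma~\ref{lem:triple} applies.
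\end{proof}

The number $4$ cannot be lowered, since a cubic graph on more than four vertices has too few edges for two edge-disjoint spanning trees.

Lemma~\ref{lem:triple} has a converse. Given an $(s,t)$-triple $(\leq,I,O)$, direct the edges of $O$ upwards, those of $I$ downwards, and the others arbitrarily. Then $s$ and $t$ have positive in-degree. Moreover, every non-empty set $X$ avoiding $s$ and $t$ has one in-neighbour below its minimum and another above its maximum, so the orientation is $(s,t)$-robust. This yields a negative answer to a second question of \cite{BK}, on whether $2$-connectivity together with large edge-connectivity suffices.

\begin{proposition}
For every $L\geq 2$ there is a $2$-connected, $L$-edge-connected graph which has no $(s,t)$-triple for any $s\neq t$.
\end{proposition}

\begin{proof}
Take seven disjoint copies $C,A_1,A_2,A_3,B_1,B_2,B_3$ of $K_{L+1}$ and two distinct vertices $a,b$ of $C$. For $i=1,2,3$, join $a$ to all of $A_i$, join $b$ to all of $B_i$, and add one edge $e_i$ between $A_i$ and $B_i$. The result is $2$-connected and $L$-edge-connected. Given $s$ and $t$, choose $i$ such that $A_i\cup B_i$ contains neither. In an $(s,t)$-robust orientation, $A_i$ needs an in-neighbour other than $a$, and $B_i$ needs one other than $b$. So $e_i$ would have to point both ways.
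\end{proof}

The two questions of \cite{BK} about arbitrary quartics are not settled here. They ask whether some pair of transits always admits a triple, and whether a given pair can be tested in polynomial time. By Lemma~\ref{lem:triple} and its converse, both are questions about robust orientations. Finally, robustness for a single pair $s,t$ is less than Theorem~\ref{thm:thomassen} provides, which suggests the following.

\begin{problem}
Is there a short proof of Corollary~\ref{cor:4conn} that avoids Theorem~\ref{thm:thomassen}?
\end{problem}

\end{document}
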